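\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{mydef}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the commutation properties of weighted finite convolution and differential operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pairs of a weight on a bounded interval and a nonnegative frequency window for which the associated convolution operator shares a basis of eigenfunctions with a differential operator. The kernel is assumed analytic away from the origin. The order of the differential operator and its boundary conditions are arbitrary, and neither window is assumed symmetric. There are five families. The least order is two, except for Riesz kernels whose weight comes from the conformal map onto a triangle with angles $\frac\pi2,\frac\pi4,\frac\pi4$ or $\frac\pi2,\frac\pi3,\frac\pi6$. There it is four and six, respectively.
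\end{abstract}

\tableofcontents

\section{Introduction}

Weighted finite convolution operators
\begin{equation}\label{K}
(Ku)(x)=\int_{-\ell}^{\ell}k(x-y)u(y)\rho(y)\,dy,\qquad k(z)=\frac1{2\pi}\int_\RR g(\xi)e^{i\xi z}\,d\xi,
\end{equation}
acting on $L^2((-\ell,\ell),\rho\,dx)$ measure how well a signal can be concentrated at once in a time window $\rho$ and a frequency window $g$. Their eigenfunctions are the singular functions of the Fourier transform between two weighted spaces. They also give the Karhunen--Lo\`eve expansions of stationary processes. For a few pairs $(\rho,g)$ there is a differential operator $L$ with
\begin{equation}\label{C}
KL=LK,\tag{C}
\end{equation}
and then the eigenfunctions of $K$ can be computed and estimated through an ordinary differential equation.

The model case is that of two sharp windows, where Slepian and Pollak \cite{SP} found that $L$ is the prolate spheroidal operator. Slepian later called this a lucky accident \cite{S}. For $\rho=1$, Morrison \cite{Mo} listed the real even kernels that commute with a symmetric second order operator (see also \cite{Gr}). Widom \cite{W} used comparison with such kernels to obtain eigenvalue asymptotics for many others. Grabovsky and Hovsepyan \cite{GH}, whose aim is to find every link between the two spectral problems, admitted complex kernels and simple poles. They showed that analytic kernels give only conjugates of Morrison's operators, and in \cite{GH2} they modified \eqref{C} in order to reach further examples.

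With a weight, a number of separate examples are known. They include the weighted finite Fourier and Laplace transforms \cite{WZ,KS,BK}, and the Riesz and Macdonald kernels with Gegenbauer weight \cite{PS,AB}. In all of them $L$ has order two. Commuting operators of higher order have been constructed for kernels built from bispectral functions \cite{CY}, but in general these are not convolution kernels. We know of no classification that allows a weight, even in order two.

This paper gives such a classification in all orders (Theorem~\ref{main}). We ask only that $K$ and $L$ share a basis of eigenfunctions. The boundary conditions, the form of the weight and the symmetry of $g$ all come out as conclusions. The list contains three families for which \eqref{C} holds with an operator of order four or six, and with none of lower order. For example, if $0<s<1$, the eigenfunctions of
\[
u\mapsto\int_{-1}^1\frac{u(y)\,dy}{|x-y|^{s}\,(1-y)^{(1-s)/2}\,(1+y)^{5(1-s)/6}}
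\]
are eigenfunctions of a Fuchsian operator of order six. These families correspond to two of the triangles whose reflections tile the plane.

\section{Preliminaries}

Put $I=(-\ell,\ell)$, $\HH=L^2(I,\rho\,dx)$, $\partial=d/dx$ and $\hat u(\xi)=\int u(x)e^{-i\xi x}dx$. An \emph{exponential polynomial} is a finite linear combination of functions $x^je^{\lambda x}$. We assume the following.
\begin{itemize}
\item[(H1)] $\rho$ is smooth and positive in $I$, integrable, and zero outside $I$.
\item[(H2)] $g\ge0$ is locally integrable, tempered, and not a rational function. The kernel $k$ is locally integrable, and real analytic on $\RR\setminus\{0\}$.
\item[(H3)] $K$ is a compact operator in $\HH$.
\end{itemize}
Rational $g$ are excluded because the eigenvalue problem for $K$ is then already a differential equation. Two consequences of (H2) will be used often.
\begin{itemize}
\item[(a)] $k$ is not an exponential polynomial on any interval, so its derivatives are linearly independent there. Otherwise, by analyticity and $k(-z)=\overline{k(z)}$, some nonzero polynomial in $\partial$ would map $k$ to a distribution supported at $0$, and $g$ would be rational.
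\item[(b)] If $g\sim c|\xi|^\nu$ with $c>0$ at $+\infty$ or at $-\infty$, then $\nu<0$. Indeed, $g*\hat\chi$ tends to zero at infinity for $\chi\in C_c^\infty$, and we may take $\hat\chi\ge0$.
\end{itemize}

\begin{mydef}
The pair $(\rho,g)$ is \emph{prolate} if there are a linear differential operator $L$ with coefficients in $C^\infty(I)$, not a multiple of the identity, and an orthonormal basis $\{\phi_j\}$ of eigenfunctions of $K$, such that $L\phi_j=E_j\phi_j$ as distributions in $I$.
\end{mydef}

Let $\LL$ be the normal operator in $\HH$ defined by $\LL\phi_j=E_j\phi_j$, and let $L^*$ be the formal adjoint of $L$ in $\HH$. For $u\in C_c^\infty(I)$ we have $\langle L^*u,\phi_j\rangle=\overline{E_j}\langle u,\phi_j\rangle$. Hence $u\in D(\LL^*)=D(\LL)$ and $\LL^*u=L^*u$. By duality $\LL$ acts as $L$ on its whole domain, and then $\LL^*$ acts as $L^*$. Replacing $L$ by $L+L^*$ or $i(L-L^*)$, we may therefore assume that $\LL$ is a self-adjoint extension of $L|_{C_c^\infty(I)}$ that commutes with $K$.

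Let $\dagger$ denote the formal adjoint for Lebesgue measure, and put
\[
M=\rho L\rho^{-1}=L^\dagger,\qquad S=\rho'/\rho .
\]
Then \eqref{C} gives, in $I$,
\begin{equation}\label{R}
L(k*v)=k*(Mv),\qquad v\in C_c^\infty(I).\tag{R}
\end{equation}
We write $n$ for the order of $L$ and $A$ for its leading coefficient. By \eqref{R}, $n\ge1$.

Relation \eqref{R} forces the coefficients of $L$ to be polynomials in $x$ or in $e^{\pm\lambda x}$, as it does for $n=2$, $\rho=1$ in \cite{GH}. Self-adjointness forces $A$ to vanish to order at least $n/2$ at each endpoint. The singularities of $g$ bound the degree of $A$ from above, and the two bounds leave few possibilities. We borrow two classical ideas: the shift of local exponents under fractional integration (see \cite{Ka}), and H\"ormander's transmission condition \cite[\S18.2]{Ho}. The operators of higher order are obtained by counting parameters, in the spirit of \cite{CY}.

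\section{Main Results}

\begin{remark}\label{equiv}
The prolate property is preserved by multiplying $\rho$ or $g$ by a positive constant, by a dilation of $x$, and by a translation of $g$. The last operation conjugates $K$ by a multiplier $e^{i\xi_0x}$. Pairs related in this way will be called \emph{equivalent}.
\end{remark}

\begin{mydef}\label{flat}
Let $J$ be a bounded interval and $0<s<1$. Choose a set of distinct \emph{cone points} $x_1,x_2,\dots$ on the Riemann sphere, symmetric about the real axis. The points $x_1,x_2$ are the endpoints of $J$, in either order, and the others lie outside $J$. Give them labels $(\kappa_1,\kappa_2;\kappa_3,\dots)$ from the list
\begin{equation}\label{labels}
(2,2;\infty),\qquad(2,2;2,2),\qquad(4,4;2),\qquad(2,4;4),\qquad(2,6;3).
\end{equation}
The function $\varrho(x)=\prod_{x_j\ne\infty}|x-x_j|^{(s-1)(1-1/\kappa_j)}$ is called a \emph{flat weight} on $J$.
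\end{mydef}

When all cone points are real, $\varrho=|F'|^{1-s}$, where $F$ is the Schwarz--Christoffel map onto the half-strip, rectangle or triangle with angles $\pi/\kappa_j$. Below, parameters are real unless stated otherwise, and are subject to $\rho\in L^1$, $g\ge0$, $g\not\equiv0$.

\begin{thm}\label{main}
Assume (H1)--(H3). The pair $(\rho,g)$ is prolate if and only if it is equivalent to one of the following.
\begin{enumerate}
\item $g=e^{-\xi^2/2}$ and $\rho=e^{x^2}(\ell-x)^\alpha(\ell+x)^\beta$.

\item $\rho=(\ell^2-x^2)^\alpha$ and $g=(1-\xi^2)_+^\alpha$. When $\alpha<0$, also
\[
g=c_0(1-\xi^2)_+^\alpha+c_1(\xi^2-1)_+^\alpha\qquad\text{or}\qquad g=(1+\xi^2)^\alpha .
\]

\item $\rho=(\cosh\ell-\cosh x)^\alpha$ and, with $a+b=\alpha+1$,
\[
g=|\Gamma(a+i\xi)\Gamma(b+i\xi)|^2\,(c_0+c_1\cosh2\pi\xi).
\]
Here $a,b$ are real or complex conjugate, with positive real parts, and $c_1=0$ unless $\alpha<0$. When $\alpha<0$, also $g=|\Gamma(a+i\xi)/\Gamma(1-b+i\xi)|^2$ with $b\le0<a$, $a+b=\alpha+1$.

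\item $g=|\Gamma(a+i\xi)|^2$ with $a>0$, so that $k$ is a multiple of $\cosh^{-2a}(z/2)$, and
\[
\rho=(\cosh2\ell-\cosh2x)^{a-1/2}\,\tanh^\alpha\tfrac{\ell-x}2\,\tanh^\beta\tfrac{\ell+x}2 .
\]

\item With $0<s<1$, either $k=|z|^{-s}$ and $\rho$ is a flat weight on $I$, or $k=|\sinh(z/2)|^{-s}$ and $\rho(x)=e^{(1-s)x}\varrho(e^x)$, where $\varrho$ is a flat weight on $(e^{-\ell},e^\ell)$.
\end{enumerate}
The least possible order of $L$ is $4$ for the labels $(4,4;2)$ and $(2,4;4)$, is $6$ for the labels $(2,6;3)$, and is $2$ in all other cases.
\end{thm}

Placing the third cone point at infinity gives the following special case.

\begin{corollary}
Let $k=|z|^{-s}$, $0<s<1$, and $\rho=(1-x)^{(s-1)p}(1+x)^{(s-1)q}$ on $(-1,1)$, with $p\le q<1$. This pair is prolate exactly when $(p,q)$ is $(\frac12,\frac12)$, $(\frac12,\frac34)$, $(\frac34,\frac34)$ or $(\frac12,\frac56)$. The least orders are $2,4,4,6$.
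\end{corollary}

\begin{remark}
For $p=q=\frac34$ put $h=(1-s)/4$, so that $\rho=(1-x^2)^{-3h}$. Matching the exponents prescribed in Section~\ref{higher} gives
\[
L=\rho^{-1}\partial^2\rho\,(1-x^2)^3\partial^2-4(1-h)(1-2h)\Big[\rho^{-1}\partial\rho\,(1-x^2)(1-2x^2)\partial+(1-2h)(1-4h)x^2\Big].
\]
At $s=0$ this is the fourth derivative in the coordinate $\int\rho\,dx$. That limit is the beam equation, long known to govern sloshing in a right isosceles triangle (see \cite{LPPS}). Fuchsian operators of orders four and six with three singular points also arise from complex crystallographic groups \cite{EFMV,ACL}. To our knowledge their commutation with \eqref{K} has not been observed before.
\end{remark}

\begin{remark}
We claim no novelty for the second order identities taken one at a time. Item 1 with $\alpha=\beta$ is the operator of \cite{BK}, and item 2 contains those of \cite{SP,WZ,KS,AB}. Item 3 with $\alpha=0$ belongs to Morrison's family, and item 4 with $a=\frac12$, $\rho=1$ comes from the finite Laplace transform \cite{BG}. The others are kernel identities for Heun operators of the kind studied in \cite{LW,EF}. What is new is the completeness of the list and the three triangle families.
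\end{remark}

\begin{remark}
All listed pairs satisfy (H1)--(H3). Each $k$ is explicit or solves a differential equation whose only real singular point is $0$. Each $g$ is rapidly decreasing or behaves as a symbol of order $\nu<0$. In the latter case $\rho\in L^q$ for some $q>\max(1,1/|\nu|)$, and compactness follows from H\"older's inequality and Rellich's theorem. The theorem does not cover kernels that are not positive definite, periodic ones such as Morrison's trigonometric kernels, or unbounded intervals.
\end{remark}

Necessity is proved in Sections~\ref{forms}--\ref{expo}, and sufficiency in Section~\ref{suff}.

\section{Forms of the coefficients and boundary behavior}\label{forms}

In this section and the next two, $(\rho,g)$ is prolate.

\subsection{Forms of the coefficients}

\begin{lemma}\label{LEM forms}
Relation \eqref{R} holds on $\RR$ for every compactly supported distribution $v$, and one of the following is true.
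\begin{itemize}
\item[(P)] The coefficients of $L$ and $M$ are polynomials.
\item[(E)] After a dilation they are Laurent polynomials in $e^x$, not all constant. We have $g(\xi)=G(i\xi)$, where $G$ is meromorphic and has infinitely many poles, none on the imaginary axis. In each vertical strip $G$ has finitely many poles and polynomial growth. The quotient $G(\theta+1)/G(\theta)$ is rational, and
\begin{equation}\label{ratio}
G(\theta+1)/G(\theta)=\epsilon\,\big(1+\nu/\theta+O(\theta^{-2})\big),\qquad|\epsilon|=1,\quad\nu\in\RR .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $L=\sum a_j\partial^j$ and $M=\sum\partial^jb_j$. Then \eqref{R} says that
\begin{equation}\label{kernel}
\sum_{j=0}^n\,[a_j(x)-b_j(y)]\,k^{(j)}(x-y)=0\quad\text{on }I\times I .
\end{equation}
Let $U,V$ be disjoint subintervals of $I$. By (a) there are $y_0,\dots,y_n\in V$ such that the analytic function $\det k^{(j)}(x-y_i)$ of $x\in U$ is not identically zero. The numbers $b_j(y_i)$ thus determine the $a_j$ on $U$, and these determine the $b_j$ on $V$. So the smooth solutions $(a_j,b_j)$ of \eqref{kernel} on $U\times V$ form a finite dimensional space. Applying $\partial_x+\partial_y$ shows that this space is closed under differentiation. Hence the $a_j$ and $b_j$ are exponential polynomials.

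With $x=y+z$, the left side of \eqref{kernel} becomes $\sum y^je^{\lambda y}F_{j\lambda}(z)$. Each distribution $F_{j\lambda}$ vanishes near $0$ and is analytic elsewhere, so it is zero. Thus \eqref{R} holds on $\RR$, and it holds separately for the terms of $(L,M)$ carrying a given factor $e^{\lambda x}$.

\emph{Step 2.} Pairs of operators satisfying \eqref{R} can be multiplied together and commuted with $\partial$. By (a), one member of a pair vanishes only if the other does. The pair $(e^{\lambda x}p(\partial),e^{\lambda x}q(\partial))$ satisfies \eqref{R} exactly when
\begin{equation}\label{freq}
e^{\lambda z}p(\partial)k=q(\partial-\lambda)k .
\end{equation}
Let $\Lambda$ be the set of $\lambda$ for which this holds with nonzero polynomials $p,q$. It is a group, and it is closed under conjugation because $k(-z)=\overline{k(z)}$. The operation $\operatorname{ad}\partial-\lambda$ lowers the power of $x$ in $x^je^{\lambda x}$, so every exponent occurring in $L$ lies in $\Lambda$. If a positive power of $x$ occurs, we lower it to the first power and multiply by a pair with exponent $-\lambda$. The resulting relation has the form
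\begin{equation}\label{laplace}
p(\partial)(zk)=q(\partial)k,\qquad p\ne0 .
\end{equation}
If $\Lambda=\{0\}$, we are in case (P).

\emph{Step 3: $\Lambda\subset\RR$.} Otherwise $\Lambda$ contains some $i\omega$ with $\omega>0$, and \eqref{freq} gives $p(i\xi)g(\xi)=q(i\xi)g(\xi+\omega)$. Since $g$ is nonnegative and tempered, $p/q\to1$ at infinity. So the differential equation \eqref{freq} has leading coefficient proportional to $X-1$, where $X=e^{i\omega z}$, and is regular singular at $X=0,\infty$. All its singular points $z$ are real, so $k|_{z>0}$ extends holomorphically to $\re z>0$. The translates of this function by multiples of $2\pi/\omega$ solve the same equation and span a finite dimensional space. Hence $k=\sum z^je^{\mu z}f_{j\mu}(X)$, with $f_{j\mu}$ holomorphic for $X\neq0$ and of polynomial growth at $0$ and $\infty$. The $f_{j\mu}$ are then Laurent polynomials, contrary to (a).

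\emph{Step 4.} Let $0<\lambda\in\Lambda$. For each $N$ there is a polynomial $p\ne0$ for which both $e^{\pm N\lambda z}p(\partial)k$ are tempered. This gives the meromorphic function $G$ and its behavior in strips. It has no poles on the imaginary axis because $g\in L^1_{\rm loc}$. Taking Laplace transforms, we see that \eqref{freq} is equivalent to
\begin{equation}\label{crit}
p(\theta)G(\theta)=q(\theta)G(\theta+\lambda),\quad\text{and this function has no poles for }-\lambda\le\re\theta\le0 .
\end{equation}
The symmetry $G(-\bar\theta)=\overline{G(\theta)}$ shows that $Q=G(\cdot+\lambda)/G$ satisfies $Q(\theta)\overline{Q(-\bar\theta-\lambda)}=1$. Hence $Q$ has an expansion of the form \eqref{ratio}.

If $G$ had finitely many poles, this expansion would spread its polynomial growth from a strip to the whole plane, and $g$ would be rational. So there are infinitely many, which rules out \eqref{laplace}. The real parts of the poles form a discrete set which, far to the left, is invariant under any given element of $\Lambda$. Therefore any two elements of $\Lambda$ are commensurable. The exponents in $L$ generate a cyclic group, which is trivial or becomes $\ZZ$ after a dilation.
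\end{proof}

\subsection{The endpoints}

\begin{lemma}\label{LEM jets}
The coefficients of $L$ are not all constant. Any finite number of derivatives of $Ku$ at $\pm\ell$ can be prescribed by a choice of $u\in C_c^\infty(I)$. Moreover, $C^\infty(\bar I)\subset D(\LL)$ and
\begin{equation}\label{B}
M(\rho f)=\rho\,\LL f\quad\text{as distributions on }\RR,\qquad f\in D(\LL).\tag{B}
\end{equation}
\end{lemma}

\begin{proof}
Put $k_1(z)=k(z)$ and $k_2(z)=k(z-2\ell)$ for $0<z<2\ell$. A linear relation between the endpoint derivatives of all the functions $Ku$ is an identity $p(\partial)k_1=q(\partial)k_2$. By (a), such pairs $(p,q)$ form a free $\CC[\partial]$-module of rank at most one.

Suppose that $L$ has constant coefficients. Then $S$ is constant, and $D(\LL)$ is defined by $n$ independent conditions on the endpoint derivatives of order less than $n$. Since $Ku\in D(\LL)$, the module contains $n$ independent pairs of degree less than $n$. Its generator is therefore constant, that is, $k(z)=c\,\overline{k(2\ell-z)}$, and necessarily $|c|=1$. Then $k$ is bounded near $0$, so $g\in L^1$, and $|k(2\ell)|=k(0)$. This is impossible for a nonnegative density $g$.

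So $k$ satisfies \eqref{laplace}, or \eqref{freq} with real $\lambda\ne0$. Analytic functions on $(0,2\ell)$ modulo exponential polynomials form a vector space over $\CC(\partial)$, on which
\[
z\,r(\partial)=r(\partial)\,z-r'(\partial),\qquad e^{\lambda z}r(\partial)=r(\partial-\lambda)e^{\lambda z}.
\]
A nonzero relation would give $k_2=r(\partial)k_1\ne0$ in this space. Under \eqref{laplace} we have $zk_1=Q(\partial)k_1$ and $(z-2\ell)k_2=Q(\partial)k_2$ with the same rational $Q$, whence $r'=-2\ell r$. In the same way \eqref{freq} gives $r(\theta-\lambda)=e^{2\lambda\ell}r(\theta)$. Neither is possible for a rational $r\ne0$. This proves the second assertion.

Given $f\in C^\infty(\bar I)$, choose $u$ so that the derivatives of $f-Ku$ up to order $n$ vanish at $\pm\ell$. Then $f-Ku$ is a $C^n$ limit of functions in $C_c^\infty(I)$, so $f\in D(\LL)$. Finally, \eqref{B} is the symmetry of $\LL$ tested against $C^\infty(\bar I)$.
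\end{proof}

Let $T$ be an operator of order $n$ with holomorphic coefficients near $t=0$, and let $m$ be the order of vanishing of its leading coefficient. Put $e_\gamma=t_+^\gamma/\Gamma(\gamma+1)$, so that $\partial e_\gamma=e_{\gamma-1}$ and $e_{-1}=\delta$. Then, as an expansion at $t=0$,
\begin{equation}\label{chi}
Te_\gamma=\sum_{j\le d}\chi_j(\gamma)\,e_{\gamma-j},\qquad\chi_d\not\equiv0,\quad\deg\chi_j\le n-j,\quad d\ge n-m .
\end{equation}
For $\gamma\notin\ZZ$ the same formula holds with $t^\gamma$ in place of $t_+^\gamma$, and so makes sense at complex points. If $d>0$, the indicial polynomial of $T$ is $(\gamma)_d\chi_d(\gamma)$, where $(\gamma)_d=\gamma(\gamma-1)\cdots(\gamma-d+1)$. A \emph{unit} is a holomorphic function that does not vanish at $t=0$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{LEM local}
Suppose that $w^{-1}Tw$, defined on one side of $0$, also has coefficients holomorphic at $0$. Then $w'/w$ is meromorphic at $0$.
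\begin{itemize}
\item[(i)] If $w'/w$ has a multiple pole, then $m\ge n$.
\item[(ii)] Let $w$ be $t^\alpha$ times a unit. Assume that $\alpha\notin\ZZ$, or that $\alpha>-1$ and $T$ preserves the space of distributions $t_+^\alpha C^\infty$. Then $m\ge n/2$. If $m=n/2$, then $d=n/2$ and the roots of $\chi_d$ are $\alpha,\dots,\alpha+d-1$.
\end{itemize}
\end{lemma}

Together with \eqref{B}, this shows that
\begin{equation}\label{half}
A\text{ vanishes to order at least }n/2\text{ at each of the points }\pm\ell,
\end{equation}
and that $S$ has at most a simple pole at an endpoint where equality holds.

\begin{lemma}\label{LEM trans}
Let $g$ have an asymptotic expansion
\begin{equation}\label{symbol}
g(\xi)\sim c_\pm|\xi|^\nu\Big(1+\sum_{j\ge1}g_j\xi^{-2j}\Big),\qquad\xi\to\pm\infty,\quad(c_+,c_-)\ne(0,0).
\end{equation}
Let $\gamma>-1$, $\gamma-\nu\notin\ZZ$ and $f\in C_c^\infty(\RR)$. Then for $t>0$ we have $k*(t_+^\gamma f)=t^{\gamma-\nu}f_1+f_2$, with $f_1,f_2$ smooth up to $t=0$. If $c_+=c_-$ and $\gamma-\nu/2\in\ZZ$, one can take $f_1=0$. Otherwise $f_1(0)$ is a nonzero multiple of $f(0)$.
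\end{lemma}

\begin{lemma}\label{LEM parity}
Assume \eqref{symbol}, and let $t$ be the distance to an endpoint. Suppose that $\rho$ is $t^\alpha$ times a unit, where $\alpha=\nu(1-1/\kappa)$ and $\kappa\ge2$ is an integer. Suppose also that $d>0$ and $\chi_d(0)\ne0$ in the expansion \eqref{chi} of $M$. Then $c_+=c_-$ and $\kappa$ is even.
\end{lemma}

\begin{proof}
Put $h=-\nu/\kappa>0$, so that $\alpha=-(\kappa-1)h>-1$. For $\gamma=\alpha+jh$, $0\le j\le\kappa-2$, we have $\gamma-\nu=(j+1)h\in(0,1)$, and $\gamma-\nu/2$ is an integer only if $j+1=\kappa/2$. Suppose the conclusion fails. Choose $u\in C_c^\infty(I)$ with $Ku\ne0$ at the endpoint, and apply Lemma~\ref{LEM trans} $\kappa-1$ times. We find that $f=K^\kappa u\in D(\LL)$ satisfies
\[
\rho f=\sum_{j=0}^{\kappa-1}t_+^{-jh}f_j,\qquad f_j\text{ smooth},\quad f_0(0)\ne0 .
\]
Then $M(\rho f)$ contains the term $\chi_d(0)f_0(0)\delta^{(d-1)}$. The terms with $j>0$ produce only non-integer powers and cannot cancel it. But $M(\rho f)\in L^1$ by \eqref{B}.
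\end{proof}

By Lemma~\ref{LEM local}(ii), the hypothesis on $M$ holds if $\kappa=2$ and $A$ vanishes to order exactly $n/2$.

\section{Commutation, polynomial case}\label{poly}

Assume (P), and identify $\xi$ with $-i\partial$. Let $\hat n\ge1$ be the degree of $L$ in $x$, and let $B(\xi)$ be the coefficient of $x^{\hat n}$. By \eqref{half},
\begin{equation}\label{degs}
n\le\deg A\le\hat n,\qquad\deg B\le n .
\end{equation}
The Fourier transform of \eqref{R} is $\hat L(g\phi)=g\hat M\phi$, for all Schwartz functions $\phi$. Here $\hat L,\hat M$ have order $\hat n$ and leading coefficient proportional to $B$. Comparing the coefficients of $\phi^{(\hat n-1)}$ gives $g'=Rg$ away from the real zeros of $B$. The function $R$ is real and rational, with poles only at zeros of $B$. Thus $M$ arises from $L$ by either of the substitutions
\begin{equation}\label{subs}
x\mapsto x+iR(\xi)\qquad\text{or}\qquad\xi\mapsto\xi+iS(x).
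\end{equation}

\subsection{Unbounded $R$}\label{gauss}

Let $R\sim c\xi^r$ with $r\ge1$. Give $\xi$ weight $1$ and $x$ weight $r$, and let $L_0=C\xi^e\prod_j(x-\gamma_j\xi^r)$ be the principal part of $L$. The principal part of $M=L^\dagger$ is $\overline{L_0}$, and by \eqref{subs} it is also $L_0(x+ic\xi^r,\xi)$. Hence the number $\mu$ of $\gamma_j$ equal to $0$ is also the number equal to $ic$.

The term of $L_0$ of lowest degree in $x$ is $x^\mu\xi^{n'}$, where $e+r\mu\le n'\le n$. Its weight is at least $r\deg A+n$, so $\mu\ge\deg A\ge n$. It follows that $r=1$, $e=0$, $\deg A=n$ and $L_0=Cx^n(x-ic\xi)^n$. In particular $B$ is constant and $R$ is linear. Up to equivalence $g=e^{-\xi^2/2}$.

Conjugation by $e^{x^2/2}$ turns the kernel into $e^{xy}$, the weight into $\tilde\rho=e^{-x^2}\rho$, and $L$ into an operator $\sum c_{ij}x^i\partial^j$. Relation \eqref{R} becomes $c_{ij}=\overline{c_{ji}}$, so all coefficients have degree at most $n$. Since $A=c_{nn}(x^2-\ell^2)^{n/2}$, we have $c_{n,n-1}=\overline{c_{n-1,n}}=0$. Thus the coefficient $A_1$ of $\partial^{n-1}$ has degree less than $n$. Formal symmetry gives
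\[
\tilde\rho'/\tilde\rho=(2\re A_1-nA')/(nA)=O(1/x).
\]
The only poles are simple ones at $\pm\ell$. Hence $\tilde\rho$ is a Jacobi weight, and we obtain item 1.

\subsection{Bounded $R$}

Let $R=R_0+\nu/\xi+O(\xi^{-2})$. The coefficients of $\xi^n$ in the two forms \eqref{subs} of $M$ give $A(x+iR_0)=A(x)$, so $R_0=0$. The coefficients of $\xi^{n-1}$ give $nSA=\nu A'$. Then $S=\nu'/x+O(x^{-2})$ with $\nu'=\nu\deg A/n$, and the coefficients of $x^{\hat n-1}$ give $\hat nRB=\nu'B'$. Therefore
\begin{equation}\label{AB}
\rho=C|A|^{\nu/n},\qquad g=\text{const}\cdot|B|^{\nu'/\hat n}\ \text{ between consecutive real zeros of }B,
\end{equation}
including on the unbounded intervals.

\medskip\noindent\textbf{Case I: $g$ has compact support.} By Lemma~\ref{LEM local}(ii), applied to $\hat L$, both extreme points of the support are zeros of $B$ of order at least $\hat n/2$. So $\deg B\ge\hat n$, and \eqref{degs} consists of equalities. Up to equivalence $A=(x^2-\ell^2)^{n/2}$ and $B=(\xi^2-1)^{n/2}$. This is item 2 with $\alpha=\nu/2$.

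\medskip\noindent\textbf{Case II: the support is unbounded.} Now $\nu<0$ by (b), and $\nu>-2$ by \eqref{half}, \eqref{AB} and $\rho\in L^1$. From \eqref{AB}, $\nu=\nu'\deg B/\hat n$, which forces $\deg A=\hat n$ and $\deg B=n$.

At a complex zero of $B$ of order $m$, the function $\exp\int R$ has exponent $\nu m/n\in(-2,0)$. If this is not an integer, then $m\ge\hat n/2\ge n/2$ by Lemma~\ref{LEM local}. If it is $-1$, then $m=n/|\nu|>n/2$. So there are two possibilities.
\begin{itemize}
\item $B$ has two zeros of order $n/2$, and $\hat n=n$. They are real or conjugate, so up to equivalence they are $\pm1$ or $\pm i$. Also $\rho=(\ell^2-x^2)^{\nu/2}$. Lemma~\ref{LEM parity} gives $c_+=c_-$, and we obtain the rest of item 2.
\item $B$ has one zero, which is real. After a translation $g=c_\pm|\xi|^\nu$ for $\pm\xi>0$, with $-1<\nu<0$. This case is treated next.
\end{itemize}

\subsection{Riesz kernels}\label{riesz}

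Here $k=C_\pm|z|^{-s}$ for $\pm z>0$, with $s=1+\nu$. Let $\psi$ be an increasing real M\"obius map with no pole in $\bar I$. Then $k(\psi(x)-\psi(y))=(\psi'(x)\psi'(y))^{-s/2}k(x-y)$. Hence the substitution $\tilde u\circ\psi=\psi'^{-s/2}u$ makes $K$ unitarily equivalent to the operator on $\psi(I)$ with the same kernel and weight $\tilde\rho\circ\psi=\psi'^{\nu}\rho$. The prolate property and the class of flat weights are preserved. The new leading coefficient $\tilde A\circ\psi=\psi'^nA$ is again a polynomial, by Lemma~\ref{LEM forms}. Placing the pole of $\psi$ at a point where $A\ne0$, we may assume that
\begin{equation}\label{2n}
\deg A=2n .
\end{equation}

Let $t$ be the coordinate centered at any complex point. In the notation \eqref{chi}, an operator with polynomial coefficients is $\sum_j\partial^j\chi_j(t\partial)$. The first substitution \eqref{subs} is $t\mapsto t-\nu\partial^{-1}$. It fixes $\partial$ and sends $t\partial$ to $t\partial-\nu$. Thus
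\begin{equation}\label{shift}
\chi^L_j(\gamma)=\chi_j^M(\gamma+\nu)\quad\text{for all }j .
\end{equation}

\begin{lemma}\label{LEM cone}
At a zero of $A$ of order $m<n$ we have $m=n(1-1/\kappa)$ for an integer $\kappa\ge2$. Moreover $d=n/\kappa$ and $\chi^M_d(0)\ne0$.
\end{lemma}

\begin{proof}
Here $d\ge n-m>0$. Let $J(\gamma)=(\gamma)_d\chi^M_d(\gamma)$ be the indicial polynomial of $M$. That of $L=\rho^{-1}M\rho$ is $J(\gamma+\alpha)$, where $\alpha=\nu m/n$. With $h=\alpha-\nu>0$, \eqref{shift} gives
\[
(\gamma)_d\,J(\gamma+h)=(\gamma-\nu)_d\,J(\gamma).
\]
Comparing the second highest coefficients, $(n-m)\deg J=nd$. Hence $\deg J=n$, $d=n-m$ and $h=|\nu|d/n$.

Let $N(\gamma)$ count the roots of $J$ congruent to $\gamma$ modulo $\ZZ$. Then $N(0)\ge d$, and $N(\gamma+h)=N(\gamma)$ unless $\gamma\equiv0$ or $\gamma\equiv\nu$. For $0\le j<n/d$ the numbers $-jh$ lie in $(\nu,0]$ and are pairwise incongruent, and $N(-jh)=N(0)$. Thus $\lceil n/d\rceil N(0)\le n$. So $\kappa=n/d$ is an integer, and $N(0)=d$.
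\end{proof}

At an endpoint $m<n$. Indeed, for $0\ne u\in C_c^\infty(1,2)$ and $u_\delta(t)=u(t/\delta)$, the quotient $\langle Ku_\delta,u_\delta\rangle/\|u_\delta\|^2$ behaves like a positive multiple of $\delta^{\alpha-\nu}$ as $\delta\to0$. By (H3) it tends to zero, so $\alpha>\nu$.

Lemmas~\ref{LEM cone} and~\ref{LEM parity} now show that $c_+=c_-$ and that $\kappa$ is even at both endpoints. By \eqref{2n} and \eqref{half}, the other zeros of $A$ have $m\le n$; put $\kappa=\infty$ when $m=n$. Then \eqref{2n} reads
\[
\sum_j(1-1/\kappa_j)=2 .
\]
Its solutions with $\kappa_1,\kappa_2$ finite and even are exactly \eqref{labels}. By \eqref{AB}, $\rho$ is a flat weight, which is the first half of item 5. Every finite label divides $n$, which gives the lower bounds $4$ and $6$ in Theorem~\ref{main}.

\section{Commutation, exponential case}\label{expo}

Assume (E). Put $X=e^x$, $L=\sum X^jp_j(\partial)$ and $M=\sum X^jq_j(\partial)$. Write $\theta^*=-\bar\theta$ and $F^*(\theta)=\overline{F(\theta^*)}$, so that $G^*=G$. From $M=L^\dagger$ and from \eqref{R},
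\begin{equation}\label{pq}
q_j(\theta)=p_j^*(\theta+j)=p_j(\theta)\,G(\theta)/G(\theta+j).
\end{equation}
Let $d$ be the largest $|j|$ with $p_j\ne0$. The list in Theorem~\ref{main} is invariant under $x\mapsto-x$, so we may assume $p_d\ne0$.

\subsection{Finding $\rho$}

The Laurent polynomial $A$ has at most $2d$ zeros $X\ne0$, so $d\ge n/2$ by \eqref{half}. The function $G$ has at least $Nd-C$ poles in the strip $-Nd\le\re\theta\le0$. By \eqref{crit} they are roots of the coefficient of $X^{Nd}$ in $L^N$, which has degree at most $Nn$. Hence
\begin{equation}\label{dn}
n/2\le d\le n .
\end{equation}
Let $A_1$ be the coefficient of $\partial^{n-1}$ in $L$. Expand \eqref{pq} using \eqref{ratio}, and compare with $M=\rho L\rho^{-1}$. With $A'=dA/dx$, this gives
\[
A(X/\epsilon)=A(X),\qquad nSA=\nu A'+A_1(X)-A_1(X/\epsilon).
\]
So all the points $\epsilon^je^{\pm\ell}$ are zeros of $A$ of order at least $n/2$. By \eqref{dn}, $\epsilon=\pm1$.
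\begin{itemize}
\item If $\epsilon=1$, then $\rho=C|A|^{\nu/n}$.
\item If $\epsilon=-1$, then $d=n$ and $A=C(\cosh2\ell-\cosh2x)^{n/2}$. The rational function $S-\nu A'/(nA)$ is odd in $X$ and bounded at $0$ and $\infty$. Its poles at $e^{\pm\ell}$, and hence all its poles, are simple. So it is a combination of the functions $1/\sinh(\ell\mp x)$, and
\begin{equation}\label{twisted}
\rho=C(\cosh2\ell-\cosh2x)^{\nu/2}\tanh^\alpha\tfrac{\ell-x}2\,\tanh^\beta\tfrac{\ell+x}2 .
\end{equation}
\end{itemize}

Suppose that $\rho$ is constant. Then $q_d=p_d$, so $G$ is $d$-periodic and the rational function \eqref{ratio} is the constant $\epsilon$. Thus $G$ has period $\omega=1$ if $\epsilon=1$, and $\omega=2$ if $\epsilon=-1$. By \eqref{crit} it has at most $\omega n/d\le2$ poles per period. Hence $g$ is a rational function of $e^{2\pi\xi/\omega}$, which vanishes at $0$ and $\infty$ by (b). So there are exactly two poles, $n$ is even, and up to equivalence $g=1/(\cosh2\pi\xi-\cos2\pi a)$, with $0<a\le\frac12$ or $\re a=\frac12$. By the reflection formula this is item 3 with $\alpha=0$, $b=1-a$.

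From now on $\rho$ is not constant. Its continuation near $X=\infty$ has the form
\[
\rho=CX^\sigma(1+\rho_1X^{-1}+\rho_2X^{-2}+\cdots),\qquad\sigma=\nu\deg A/n,
\]
where $\deg A$ is the highest power of $X$ in $A$. Hence
\begin{equation}\label{top}
q_d(\theta)=p_d(\theta-\sigma).
\end{equation}
If $\epsilon=1$, then $\nu\ne0$, and comparing \eqref{top} with \eqref{pq} at infinity gives $\deg A\cdot\deg p_d=nd$. So for both values of $\epsilon$,
\[
\deg A=d,\qquad\deg p_d=n,\qquad\sigma=\nu d/n .
\]
In \eqref{twisted} we have $\rho_1=-2(\alpha e^\ell+\beta e^{-\ell})$. After a reflection of $x$, if needed, this is nonzero unless $\alpha=\beta=0$. In that case $\rho_1=0$ and $\rho_2=-\nu\cosh2\ell\ne0$. Put $r=2$ when $\epsilon=-1$ and $\alpha=\beta=0$, and put $r=1$ in all other cases.

\subsection{Reduction}

Define, with the product taken over the roots $e$ of $p_d$ according to multiplicity,
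\[
\Phi(\theta)=\prod_e d^{\theta/d}\,\Gamma\Big(\frac{\theta-e}d\Big),\qquad\Pi=\frac G{\Phi\Phi^*}.
\]
The function $\Phi$ has no zeros, and $\Phi(\theta+d)/\Phi(\theta)$ is a constant multiple of $p_d$. By \eqref{pq} and \eqref{top}, both $\Pi$ and $\Phi(\theta-\sigma)\Phi^*(\theta)$ are $d$-periodic up to sign.

The coefficient of $X^{Nd}$ in $L^N$ is a multiple of $\Phi(\theta+Nd)/\Phi(\theta)$. So by \eqref{crit}, $\Phi^*\Pi$ has no poles for $\re\theta\le0$. As $\Pi^*=\Pi$, we conclude that
\begin{equation}\label{right}
\Pi\text{ is entire, and }\Phi\Pi\text{ has no poles for }\re\theta\ge0 .
\end{equation}

Let $w(\theta)$ be the order of the zero of $\Pi$ at $\theta$, and $\mu(\theta)$ the order of the pole of $\Phi$. The function $\mu_\infty(\theta)=\lim_{j\to\infty}\mu(\theta-jd)$ is $d$-periodic, and its sum over $\CC/d\ZZ$ is $n$. The periodicity of $\Phi(\theta-\sigma)\Phi^*(\theta)$ gives
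\begin{equation}\label{refl}
\mu(\theta)+\mu(\theta^*-\sigma)=\mu_\infty(\theta)=\mu_\infty(\theta^*-\sigma).
\end{equation}
Far to the left the order of $G$ at $\theta$ is $u(\theta)=w(\theta)-\mu_\infty(\theta)$, and far to the right it is $u(\theta^*)$. The function $u$ is $1$-periodic, because \eqref{ratio} is rational, and it is negative somewhere. Put
\[
\mu_0(\theta)=\max\{0,\,-u(\theta),\,u(\theta^*)-u(\theta)\}.
\]
Then
\begin{equation}\label{excess}
\mu_\infty(\theta)-\mu_0(\theta)=\min\{\mu_\infty(\theta),\,w(\theta),\,\mu_\infty(\theta^*)\}\ge0 .
\end{equation}

\begin{lemma}\label{LEM periodic}
The number $\kappa=n/d$ is $1$ or $2$, and $\mu_\infty$ is $1$-periodic. If $\kappa=\epsilon=1$, then $\sigma<0$. We have $\mu_\infty=\mu_0$ except possibly in the following \emph{special case}: $\kappa=2$, $-1<\sigma<0$, and $\mu_\infty$ is the indicator function of two classes modulo $\ZZ$, on one of which $\mu_0=1$ and $w=0$.
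\end{lemma}

\begin{proof}
Let $p\ge1$ be the sum of $\mu_0$ over $\CC/\ZZ$. Then $pd\le n\le2d$. If $p=2$, or if $\epsilon=-1$, then $pd=n$ and $\mu_\infty=\mu_0$. So let $p=1$ and $\epsilon=1$. After a translation of $g$, $\mu_0$ is the indicator function of $-a+\ZZ$ with $a$ real, and $u=-1$ on this class.

Outside a finite set, $G/(\Gamma(a+\theta)\Gamma(a-\theta))$ has order $\max\{0,u(\theta),u(\theta^*)\}$. It therefore equals $Q\Pi_0$, where $Q$ is rational and $\Pi_0$ is entire with $1$-periodic zeros. The quotient $\Pi_0(\theta+1)/\Pi_0(\theta)$ is rational, has no zeros or poles, and tends to $-1$. So $\Pi_0$ is antiperiodic. By Stirling's formula and the growth of $G$, it is a combination of $e^{\pm i\pi\theta}$.

Consequently $\nu=2a-1+\deg Q$, and $g\sim c|\xi|^\nu$ with $c>0$ in at least one direction. Then $\nu<0$ by (b), and $\nu>-2$ because $\rho\in L^1$.

If $n=d$, then $\mu_\infty=\mu_0$ and we are done. If $n>d$, then $\nu-\sigma=\nu(1-d/n)$ lies in $(-1,0)$, so $2a-\sigma\notin\ZZ$. By \eqref{refl}, $\mu_\infty\ge1$ on the two distinct classes $-a+\ZZ$ and $a-\sigma+\ZZ$. This forces $n=2d$ and gives the special case.
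\end{proof}

By Gauss's multiplication formula, $\Phi$ is now a rational function times $\kappa$ factors $\Gamma(\theta+a_j)$. So $P(\theta)=\Phi(\theta+r)/\Phi(\theta)$ is rational, and $P\sim\theta^{r\kappa}$. If $\kappa=2$, then \eqref{half} gives
\begin{equation}\label{rect}
A=C(\cosh\ell-\cosh x)^{n/2},\qquad\rho=C'(\cosh\ell-\cosh x)^\sigma,\qquad\rho_1=-2\sigma\cosh\ell\ne0 .
\end{equation}

\begin{lemma}\label{LEM gaps}
$P$ is a polynomial.
\end{lemma}

\begin{proof}
Call $\theta$ a \emph{gap} if $\mu(\theta)>\mu(\theta-r)$, that is, if $P$ has a pole at $\theta-r$. By \eqref{refl}, $\theta^*-\sigma+r$ is then a gap too. The real parts of these two gaps add up to $r-\sigma$. Hence, when $\sigma<0$, it is enough to show that every gap has negative real part.

If $\kappa=\epsilon=1$, then $w=0$ at all poles of $\Phi$, and this follows from \eqref{right}. In the remaining cases $\rho_r\ne0$.

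The function $G(\theta)\Phi(\theta-\sigma)/\Phi(\theta)$ is $d$-periodic. Under $\theta\mapsto\theta+1$ it is multiplied by a rational function, which must be the constant $\epsilon$. Let $D=Nd$ with $N$ large, and let $p_j,q_j$ now denote the coefficients of $L^N,M^N$, scaled so that $p_D=\Phi(\theta+D)/\Phi(\theta)$. Define a rational function $f$ by the first of the following formulas. The second follows from \eqref{pq}:
\begin{equation}\label{f}
p_{D-r}=f(\theta)\frac{\Phi(\theta+D-r)}{\Phi(\theta)},\qquad q_{D-r}=\epsilon^rf(\theta)\frac{\Phi(\theta+D-r-\sigma)}{\Phi(\theta-\sigma)} .
\end{equation}
Apply $M^N\rho=\rho L^N$ to $X^\theta$ and take the coefficient of $X^{\theta+\sigma+D-r}$. This gives $q_{D-r}(\theta+\sigma)-p_{D-r}(\theta)=\rho_r[p_D(\theta)-p_D(\theta-r)]$, that is,
\[
\epsilon^rf(\theta+\sigma)-f(\theta)=\rho_r\,[P(\theta+D-r)-P(\theta-r)] .
\]

Let $\theta_0$ be a gap. For large $N$ the right side has a pole at $\theta_0$. So $f$ has a pole at $\theta_1$, which is $\theta_0$ or $\theta_0+\sigma$. The numerators $\Phi$ in \eqref{f} are finite and nonzero there. Since \eqref{f} consists of polynomials, $\mu(\theta_1)>0$ and $\mu(\theta_1-\sigma)>0$. By \eqref{refl} the latter gives $\mu_\infty(\theta_1^*)>0$.

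Also $w(\theta_1)>0$. For $\re\theta_1\ge0$ this follows from \eqref{right}. For $\re\theta_1<0$ it follows from \eqref{crit}, applied to $p_{D-r}G=f\,\Phi(\cdot+D-r)\Phi^*\Pi$.

By \eqref{excess}, $\mu_\infty(\theta_1)>\mu_0(\theta_1)$. So we are in the special case, and $\theta_1$ lies in the class where $\mu_0=0$. As $\sigma\notin\ZZ$, the pole $\theta_1-\sigma$ of $\Phi$ lies in the other class, where $w=0$. By \eqref{right}, $\re\theta_0\le\re\theta_1-\sigma<0$. Since $\sigma<0$, this completes the proof.
\end{proof}

\subsection{Finding $g$}

By Lemma~\ref{LEM gaps} and the multiplication formula, $\Phi$ is a constant multiple of $\prod r^{\theta/r}\Gamma((\theta+a_j)/r)$, where the $-a_j$ are the $r\kappa$ roots of $P$. The quotient $\Pi(\theta+1)/\Pi(\theta)$ is rational and periodic, so it equals its limit $\epsilon(-1)^\kappa$. In a vertical strip, $|\Pi(\theta)|\le C(1+|\theta|)^Ce^{\kappa\pi|\theta|}$. Hence $\Pi$ is a trigonometric polynomial of exponential type at most $\kappa\pi$.

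\medskip\noindent\textbf{Case I: $\epsilon=-1$.} Here $\kappa=1$ and $\Pi$ is constant. We translate $g$ so that the $a_j$, which are congruent modulo $\ZZ$, are real. They are positive by \eqref{right}. If $r=1$, then $g=C|\Gamma(a+i\xi)|^2$ and $\nu=2a-1$. With \eqref{twisted} this is item 4. If $r=2$, then $g=C|\Gamma(\frac{a+i\xi}2)\Gamma(\frac{b+i\xi}2)|^2$, $\nu=a+b-2$ and $\alpha=\beta=0$. After a dilation this belongs to item 3.

\medskip\noindent\textbf{Case II: $\kappa=2$.} Here $\Phi=C\Gamma(\theta+a)\Gamma(\theta+b)$, and \eqref{refl} gives $\{a-\sigma,b-\sigma\}=\{1-\bar a,1-\bar b\}$. After a translation of $g$, the numbers $a,b$ are real or conjugate, and $a+b=1+\sigma$. The weight is \eqref{rect}, and
\[
g=|\Gamma(a+i\xi)\Gamma(b+i\xi)|^2\,(c_0+c_+e^{2\pi\xi}+c_-e^{-2\pi\xi}).
\]
If $(c_+,c_-)\ne(0,0)$, Stirling's formula gives an expansion \eqref{symbol} with $\nu=2\sigma$. Then $\sigma<0$ by (b), and $c_+=c_-$ by Lemma~\ref{LEM parity}.

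Since $a+b>0$, either both real parts are positive or, say, $b\le0<a$. In the latter case $\Pi(-b)=0$ by \eqref{right}, so $\Pi$ is a multiple of $\sin\pi(b+\theta)\sin\pi(b-\theta)$. These are the two forms in item 3.

\medskip\noindent\textbf{Case III: $\kappa=\epsilon=1$.} After a translation, $G$ is $\Gamma(a+\theta)\Gamma(a-\theta)$ times a combination of $e^{\pm i\pi\theta}$. Here $a>0$ and $\nu=2a-1<0$. Put $s=2a$. The beta integral
\[
\int_0^\infty(2\sinh\tfrac z2)^{-s}e^{-\theta z}dz=\tfrac1\pi\,\Gamma(1-s)\,\Gamma(a+\theta)\Gamma(a-\theta)\sin\pi(a-\theta)
\]
shows that $k=C_\pm|2\sinh(z/2)|^{-s}$ for $\pm z>0$. With $Y=e^y$ we have $|2\sinh\frac{x-y}2|^{-s}=(XY)^{s/2}|X-Y|^{-s}$. So the substitution $u=X^{s/2}\tilde u$ makes $K$ unitarily equivalent to the operator on $(e^{-\ell},e^\ell)$ with kernel $C_\pm|z|^{-s}$ and weight $X^{s-1}\rho$. Section~\ref{riesz} now gives the second half of item 5.

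\medskip
This proves necessity. In every case $n$ turned out to be even, so order one never occurs.

\section{Construction of the commuting operators}\label{suff}

By the substitutions above, in item 5 it suffices to treat $k=|z|^{-s}$, and we may move the cone points by a M\"obius map. We first construct a real symmetric $L$ satisfying \eqref{R}, and then pass to eigenfunctions.

\subsection{Operators of order two}

We take $L=\rho^{-1}\partial\rho A\partial+V$. For a real symmetric kernel, \eqref{R} says that $L$ has the same effect on the kernel in either variable.

In item 1 use the kernel $e^{xy}$ and the Jacobi weight, as in Section~\ref{gauss}. With $A=x^2-\ell^2$ and $V=(\alpha-\beta)\ell x-\ell^2x^2$, the function
\[
e^{-xy}L_xe^{xy}=x^2y^2-\ell^2(x^2+y^2)+(\alpha+\beta+2)xy+(\alpha-\beta)\ell(x+y)
\]
is symmetric.

In item 2 take $A=\ell^2-x^2$ and $V=-\omega x^2$, where $\omega=-1$ for $g=(1+\xi^2)^\alpha$ and $\omega=1$ otherwise. With $z=x-y$,
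\[
(L_x-L_y)k=-(x+y)\,[zk''+2(\alpha+1)k'+\omega zk].
\]
This vanishes because $((\omega-\xi^2)g)'+2(\alpha+1)\xi g=0$ in the sense of distributions. The choice $\omega=0$ covers the labels $(2,2;\infty)$, with the third cone point at infinity.

In item 3 take $A=\cosh x-\cosh\ell$ and $V=abA$. Then
\[
2L=e^x(\partial+a)(\partial+b)+e^{-x}(\partial-a)(\partial-b)-2\cosh\ell\,(\partial^2+ab).
\]
Condition \eqref{crit} holds with $\lambda=1$, $p=(\theta+a)(\theta+b)$ and $q=(\theta+1-a)(\theta+1-b)$. The term with $e^{-x}$ follows because $k$ is even.

In item 4 put $s=2a$, and pass as in Case III to the kernel $(X+Y)^{-s}$ and the weight $X^{s-1}\rho$. In the variable $X$ take
\[
A=(X^2-e^{2\ell})(X^2-e^{-2\ell}),\qquad V=s(s+1)X^2+scX,\qquad c=2(\alpha e^\ell+\beta e^{-\ell}).
\]
The first order coefficient of $L$ is $\frac{s+1}2\,dA/dX+cX^2+\text{const}$. The terms with derivatives contribute $-s(s+1)(X^2-Y^2)-sc(X-Y)$ to $(X+Y)^s(L_X-L_Y)(X+Y)^{-s}$, and $V$ cancels this.

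\subsection{Flat weights}\label{higher}

Let $g=|\xi|^\nu$ with $\nu=s-1$. Assume that all labels and all cone points are finite. Let $n$ be the largest label. It is even and divisible by the others. At a cone point put $d=n/\kappa$ and $h=-\nu/\kappa$. The numbers $n-d$ add up to $2n$.

Let $\BB$ be the space of operators of order at most $n$, with polynomial coefficients, that preserve
\[
x^{\nu-1}\CC[[1/x]]\quad\text{and, at each cone point,}\quad t^{-jh}\CC[[t]],\quad0\le j<\kappa .
\]
Define $\BB'$ in the same way with $\nu$ and $h$ negated. For $\gamma\notin\ZZ$, an operator preserves $t^\gamma\CC[[t]]$ exactly when $\chi_j$ vanishes at $\gamma,\dots,\gamma+j-1$ for each $j>0$. At infinity the condition is that $\chi_{-j}$ vanish at $\nu-1,\dots,\nu-j$. Having polynomial coefficients means that $\chi_{-j}$ vanishes at $-1,\dots,-j$.

\begin{lemma}
$\BB$ is spanned by $1$ and an operator of order $n$, with leading coefficient $\prod_j(x-x_j)^{n-d_j}$.
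\end{lemma}

\begin{proof}
For $j>0$ the polynomial $\chi_{-j}$ has $2j$ prescribed roots. So before the cone points are imposed, the dimension is $\sum_{|j|\le n}(n+1-|j|)=(n+1)^2$. Also, an operator of order $n'$ has a leading coefficient of degree at most $2n'$.

At a cone point $\chi_j$ has $(\kappa-1)j$ prescribed roots and degree at most $n-j$. This means $\chi_j=0$ for $j>d$, together with $(\kappa-1)j$ conditions for $1\le j\le d$. The total is $(n-d)(n+2)/2$ conditions. All cone points together impose $n(n+2)=(n+1)^2-1$.

Omit one prescribed root of $\chi_d$ at one cone point. The remaining conditions have a nonconstant solution $M$, whose order $n'$ is positive. Suppose $n'<n$. The leading coefficient vanishes at each cone point to order at least $n'-\lfloor n'/\kappa\rfloor$, and these numbers add up to more than $2n'$. The omitted condition can lower one of them, by one, only when $n'=n-1$, and then the sum is still at least $2n-1$. This is a contradiction. Hence $n'=n$, the leading coefficient is as stated, and $\dim\BB\le2$.

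The operator $M$ is Fuchsian. At infinity its indicial roots correspond to $x^{\nu-1},\dots,x^{\nu-n}$. At a cone point the prescribed exponents are $-jh+j'$, with $0\le j<\kappa$ and $0\le j'<d$. Their sum is $\frac12\nu(n-d)+\frac12n(d-1)$. If there are $N$ cone points, then
\[
\sum_{j=1}^N\Big[\tfrac12\nu(n-d_j)+\tfrac12n(d_j-1)\Big]-\sum_{j=1}^n(\nu-j)=(N-1)\frac{n(n-1)}2 .
\]
So the prescribed exponents satisfy the Fuchs relation. The actual exponents of $M$ satisfy it too, and all but one agree with the prescribed ones. Hence the omitted condition holds, and $M\in\BB$.
\end{proof}

Each of the following maps sends $\BB$ onto $\BB'$.
\begin{itemize}
\item The transposition $M\mapsto M^T$. Under the residue pairing the annihilator of $t^\gamma\CC[[t]]$ is $t^{-\gamma}\CC[[t]]$, and that of $x^{\nu-1}\CC[[1/x]]$ is $x^{-\nu-1}\CC[[1/x]]$.
\item The map $M\mapsto\rho^{-1}M\rho$. Indeed, $\rho$ has exponent $-(\kappa-1)h$ at a cone point and $2\nu$ at infinity. The image has no poles because it preserves $\CC[[t]]$.
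\item The shift $M\mapsto\tau M$ defined by \eqref{shift}. It sends the exponent $-jh$, $0<j<\kappa$, to $(\kappa-j)h$, and it exchanges the roles of the two families of roots of $\chi_{-j}$.
\end{itemize}
Thus $M\mapsto\rho M^T\rho^{-1}$ and $M\mapsto(\tau M)^T$ act on $\BB$. They are linear involutions that fix $1$ and, as $n$ is even, fix the leading coefficient. So both are the identity. The space $\BB$ is closed under complex conjugation, so we may take $M$ real and of order $n$. Then
\[
L=M^T=\rho^{-1}M\rho=\tau M
\]
is real and symmetric. The equality $L=\tau M$ gives $\hat Lg=g\hat M$ for $\xi\ne0$. The coefficients of the difference of the two sides are sums of homogeneous distributions of non-integer degree supported at $0$. They vanish, and \eqref{R} follows.

\subsection{The eigenfunctions}

Suppose first that $g$ decreases rapidly, so that $k$ is smooth and $L$ has order two. Then $K$ is injective, since $\langle Ku,u\rangle=\frac1{2\pi}\int g\,|\widehat{\rho u}|^2$. Its eigenspaces are finite dimensional and lie in $C^\infty(\bar I)$. As $\rho A$ vanishes at the endpoints, $L$ is symmetric on $C^\infty(\bar I)$ and commutes with $K$ there. We diagonalize $L$ on each eigenspace.

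In all remaining cases $g$ satisfies \eqref{symbol} with $c_+=c_-$. At each endpoint $\rho$ has exponent $\alpha=-(\kappa-1)h>-1$, where $h=-\nu/\kappa$ and $\kappa$ is even ($\kappa=2$ in items 2 and 3). Let $\EE$ consist of the functions that are smooth in $I$ and near each endpoint have the form
\[
\sum_{0\le j<\kappa/2}t^{jh}f_j(t),\qquad f_j\text{ smooth}.
\]
By construction $L\EE\subset\EE$, and $M(\rho f)=\rho Lf$ as distributions for $f\in\EE$. By Lemma~\ref{LEM trans}, $K\EE\subset\EE$, since the term $t^{\kappa h/2}$ does not arise. Hence \eqref{R} gives $KL=LK$ on $\EE$. Also $L$ is symmetric on $\EE$. Indeed, the boundary term in Green's formula has a finite limit, and it involves only the non-integer powers $t^{\alpha+(j+j')h+i}$, with $i\in\ZZ$ and $j+j'\le\kappa-2$. So the limit is zero.

Each endpoint is a regular singular point of $L$. For every $E$ and $0\le j<\kappa$, the equation $Lf=Ef$ has $n/\kappa$ independent solutions of the form $t^{jh}f_j$ with $f_j$ holomorphic. This is because $L$ preserves $t^{jh}\CC[[t]]$, and its exponents in that class are $jh,\dots,jh+n/\kappa-1$. Thus all solutions are bounded and lie in $\HH$.

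We use the following standard facts about a real symmetric operator of even order $n$, with nonvanishing leading coefficient in $I$, all of whose solutions lie in $\HH$ \cite[Ch.~V]{Na}. For any real $E$, fundamental systems at the two endpoints, multiplied by cutoff functions, form a basis of the maximal domain modulo the minimal one. Each $n$-dimensional subspace of this quotient on which the boundary form vanishes defines a self-adjoint extension. All these extensions have compact resolvent.

The solutions with $j<\kappa/2$ span such a subspace. Hence the closure $\LL$ of $L|_\EE$ is self-adjoint with compact resolvent. Near an endpoint, an eigenfunction of $\LL$ is a combination of these solutions only, so it lies in $\EE$. Therefore $K$ preserves the finite dimensional eigenspaces of $\LL$, and we diagonalize it on each of them. This completes the proof of Theorem~\ref{main}.\qed

\section{Appendix}

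\begin{proof}[Proof of Lemma~\ref{LEM local}]
Put $T_1=w^{-1}Tw$. Comparing the coefficients of $\partial^{n-1}$ in $T$ and $T_1$ shows that $w'/w$ is meromorphic.

(i) Let $w'/w\sim ct^{-r}$ with $r\ge2$. Give $t$ weight $-1$ and $\partial$ weight $r$. Then $T$ and $T_1$ have the same weight $W\ge rn-m$. Their principal symbols are polynomials in $(t,\eta)$, and that of $T_1$ arises from that of $T$ by $\eta\mapsto\eta+ct^{-r}$. A monomial $t^i\eta^j$ of weight $W$ has $j\ge W/r$. So the symbol of $T$, which has degree at most $n$ in $\eta$, has roots of multiplicity at least $W/r$ at both $0$ and $ct^{-r}$. Hence $n\ge2n-2m/r$, and $m\ge n$.

(ii) If $d\le0$, then $m\ge n$. Let $d>0$. Under either hypothesis, the expansion of $Te_\gamma$ for $\gamma\in\{\alpha,\alpha+1,\dots\}$ contains no $e_{\gamma'}$ with $\gamma'-\alpha<0$. Hence $\chi_d$ vanishes at $\alpha,\dots,\alpha+d-1$. Since $\deg\chi_d\le n-d$, we get $d\le n/2$ and $m\ge n-d\ge n/2$. The case of equality is immediate.
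\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM trans}]
The Fourier transform of $t_+^\gamma f$ has an expansion in the powers $(i\xi)^{-\gamma-1-j}$, $j\ge0$, with first coefficient $\Gamma(\gamma+1)f(0)$. Since $\gamma-\nu\notin\ZZ$, there are unique constants $C,C'$ such that
\[
c_\pm|\xi|^\nu(i\xi)^{-\gamma-1}=C(i\xi)^{\nu-\gamma-1}+C'(-i\xi)^{\nu-\gamma-1},\qquad\pm\xi>0 .
\]
So the transform of $k*(t_+^\gamma f)$ has an expansion in the products of the right side with $(i\xi)^{-j}$. At high frequency, these are the transforms of multiples of $Ct_+^{\gamma-\nu+j}$ and $C't_-^{\gamma-\nu+j}$. Subtracting sufficiently many of these terms, cut off near $t=0$, leaves a function of any desired smoothness. Borel's lemma gives the stated form for $t>0$, with $f_1=0$ if $C=0$, and with $f_1(0)$ a nonzero multiple of $Cf(0)$ otherwise.

Finally, $C=0$ exactly when $c_+e^{i\pi(\nu/2-\gamma-1)}=c_-e^{-i\pi(\nu/2-\gamma-1)}$. As $c_\pm\ge0$, this means that $c_+=c_-$ and $\gamma-\nu/2\in\ZZ$.
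\end{proof}

\end{document}
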